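# Rationally connected almost complex structures on blowups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rational curves created by a symplectic blowup at a point can be made to connect the whole manifold, in the following sense. Let $\tilde X$ be a point blowup of any compact symplectic manifold of dimension at least six. Every large power of $\tilde X$ carries an open set of compatible almost complex structures for which any two points are joined by a chain of embedded pseudoholomorphic spheres (Theorem 1.1). This produces projective manifolds with such structures on which all genus zero Gromov–Witten invariants of non-zero degree with a point constraint vanish. Two pairs of questions of Zinger therefore have negative answers, and the theorem of Kollár and Ruan has no almost Kähler analog. We also determine which symplectic manifolds have a power with such an open set.

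**Contents.** 1. Introduction. 2. Moduli spaces of chains. 3. Spheres in blowups. 4. Curves through a moving point. 5. Proof of the main theorem.

## 1. Introduction

In this paper we study how far the curves in the exceptional divisor of a blowup can spread when the almost complex structure varies. On a power of the blowup they can be made to pass through every point and to connect every pair of points. This settles questions of Zinger [Zi] on whether one almost complex structure with many rational curves forces a non-zero Gromov–Witten invariant.

We begin by describing these questions. Let $(M,\omega)$ be a compact connected symplectic manifold, and let $\mathcal J(M)$ be the space of compatible almost complex structures with the $C^\infty$ topology. Call $J\in\mathcal J(M)$ *uniruled* if every point lies on a non-constant $J$-holomorphic sphere. Call it *rationally connected* if any two points lie in the image of a genus zero stable $J$-holomorphic map. A non-zero genus zero invariant of non-zero degree with one resp. two point constraints makes every $J$ uniruled resp. rationally connected.

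For projective manifolds, Kollár [Ko2] and Ruan [Ru] proved a converse: if the integrable structure is uniruled, then some invariant with a point constraint is non-zero. Zinger [Zi, Questions 9 and 10] asked whether integrability is needed. Suppose that some $J\in\mathcal J(M)$ is uniruled resp. rationally connected.

- **(Q1)** Does every element of $\mathcal J(M)$ have the same property?
- **(Q2)** Does $M$ have a non-zero genus zero invariant with one resp. two point constraints?

Our main result shows that a single blowup supplies such structures in abundance. Powers of a symplectic manifold carry the product form.

**Theorem 1.1** (proved in Section 5.2). *Let $X$ be a compact connected symplectic manifold of dimension at least six. Let $\tilde X$ be a blowup of $X$ at a point, in which the exceptional line has area $\epsilon$. For all sufficiently large $k$ there is a non-empty open set $\mathcal U\subset\mathcal J(\tilde X^k)$ with the following property. For each $J\in\mathcal U$, any two points of $\tilde X^k$ are joined by a chain of at most $4k+1$ embedded $J$-holomorphic spheres, each of area $2\epsilon$. In particular, each $J\in\mathcal U$ is uniruled and rationally connected.*

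**Corollary 1.2** (proved in Section 5.4). *There is a simply connected projective manifold $M$ with a Kähler form such that*

1. *the rationally connected structures have non-empty interior in $\mathcal J(M)$;*
2. *the integrable structure is not uniruled; and*
3. *every genus zero Gromov–Witten invariant of non-zero degree with a point constraint vanishes.*

*Hence (Q1) and (Q2) have negative answers in both the uniruled and the rationally connected case.*

**Remark 1.3.** Besides the theorem of Kollár and Ruan, non-zero invariants with a point constraint are known for Hamiltonian circle actions, by McDuff [Mc]. Results with two point constraints are due to Voisin [Vo] and Tian [Ti] for threefolds and to Tausik [Ta] for toric varieties.

The closest flexibility result that we know is due to Li [Li]; see also [LR, Section 3.1]. It gives symplectic spheres through every point of a simply connected manifold of dimension at least six. Each of those spheres is holomorphic for its own almost complex structure, whereas (Q1) and (Q2) require one structure for all points.

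The construction depends on the blowup only through one homology class, which leads to a complete criterion.

**Theorem 1.4** (proved in Section 5.3). *For a compact connected symplectic manifold $Y$ of positive dimension, the following are equivalent.*

1. *For some $k$, the uniruled structures have non-empty interior in $\mathcal J(Y^k)$.*
2. *For some $k$, the rationally connected structures have non-empty interior in $\mathcal J(Y^k)$.*
3. *Some spherical class $A\in H_2(Y)$ has $\omega(A)>0$ and $c_1(A)>0$.*

**Remark 1.5.** We do not estimate $k$, and we do not know the smallest dimension of a counterexample. We also do not address whether a non-zero invariant exists when *every* $J$ is uniruled. Compare the geometric uniruledness results of Bai, Shelukhin, Wilkins and Xu [BSWX].

### 1.1. Outline of proof

Throughout, $F$ is a compact connected symplectic manifold of dimension $2n\ge 6$ containing an embedded symplectic sphere $S$ whose class $A$ satisfies
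$$c_1(A)\ge n+1. \tag{1.1}$$
We fix a Riemannian distance $d$ on $F$ in Section 4.1.

#### 1.1.1. Curves in the blowup

Point blowups are also treated by Venugopalan, Woodward and Xu [VWX]. They keep the almost complex structure standard near the point. Curves in the blowup then either correspond to curves downstairs with point constraints, or belong to a local model that does not depend on the ambient manifold. From this they derive a splitting of the Fukaya category.

We use no Floer theory. The exceptional divisor gives every blowup a sphere satisfying (1.1). After a change of almost complex structure that sphere is regular with two point constraints, and we call such spheres *links* (Definition 2.1). We then construct links through a moving point.

#### 1.1.2. Curves through a moving point

For each $y\in F$ it is easy to find a structure with a link through $y$. The difficulty is to make the structure depend continuously on $y$, since local choices of links need not patch. We therefore keep all the local choices at once. They meet at $y$, but their proper transforms in the blowup at $y$ can be made disjoint. Along disjoint curves the structure may be prescribed independently.

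**Theorem 1.6** (proved in Section 4.3). *There are a smooth family $(J_y)_{y\in F}$ in $\mathcal J(F)$, finitely many points $q_\alpha\in F$, and a number $\eta>0$ with the following property. For each $y\in F$ there is an index $\alpha$ such that a $J_y$-link from $x$ to $x'$ exists whenever $d(x,y)<\eta$ and $d(x',q_\alpha)<\eta$.*

#### 1.1.3. Covering a product

On a product we let the structure on each factor depend on the other coordinates, as in Gromov's graph construction [Gr]. The $j$-th factor uses the other coordinates to guess its own coordinate, and takes the structure $J_y$ belonging to the guess $y$. It suffices that at every point one factor guesses nearly correctly. This is achieved by a continuous version of the modular sum strategy for hat guessing games; see [BHKL].

**Theorem 1.7** (proved in Section 5.1). *For all sufficiently large $m$ there are a split structure $I\in\mathcal J(F^m)$ (Definition 2.3) and a smooth map $\phi:F^m\to\mathbb R/\mathbb Z$ with the following property. For every $x\in F^m$ and $t\in\mathbb R/\mathbb Z$, a link of $I$ joins $x$ to a point of $\phi^{-1}(t)$.*

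#### 1.1.4. Chains

One further factor serves to switch among finitely many structures on the others. The resulting chains are regular with both ends fixed, so they persist under perturbation. Write $A_i\in H_2(F^k)$ for the class $A$ in the $i$-th factor.

**Theorem 1.8** (proved in Section 5.2). *For all sufficiently large $k$ there is a non-empty open set $\mathcal U\subset\mathcal J(F^k)$ with the following property. For $J\in\mathcal U$, any two points are joined by a chain of at most $4k+1$ embedded $J$-holomorphic spheres. Each sphere represents one of the classes $A_i$, and each $A_i$ occurs.*

## 2. Moduli spaces of chains

In this section we define links and show that suitable chains of links are cut out transversely.

We will often use the following *extension principle*. The compatible complex structures on a symplectic vector space form a contractible manifold. Hence a smooth family of compatible structures, given near a closed subset of the product of a parameter manifold with $F$, extends to the whole product without change near that subset.

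### 2.1. Links

For $K\in\mathcal J(F)$ and a $K$-holomorphic map $u:\mathbb P^1\to F$, let
$$D_u:W^{1,4}(u^*TF)\to L^4(\Lambda^{0,1}\otimes u^*TF)$$
be the linearized Cauchy–Riemann operator. It is Fredholm of index $2n+2c_1([u])$; see [MS2, Chapter 3].

**Definition 2.1** (Links). A *$K$-link from $x$ to $x'$* is a $K$-holomorphic embedding $u:\mathbb P^1\to F$ of class $A$ with $u(0)=x$ and $u(\infty)=x'$, such that $D_u$ is surjective and the evaluation
$$\ker D_u\to T_xF\oplus T_{x'}F,\qquad \xi\mapsto(\xi(0),\xi(\infty))$$
is surjective.

Links are the analog of very free rational curves. The condition is symmetric in $x$ and $x'$, and depends only on $K$ near the image of $u$. If $g$ is a Hamiltonian diffeomorphism, then $g\circ u$ is a $g_*K$-link.

**Lemma 2.2.** *Let $u$ be a $K$-link from $x$ to $x'$, and let $O$ be a neighborhood of its image. If $(K_1,x_1,x_1')$ is sufficiently close to $(K,x,x')$, there is a $K_1$-link from $x_1$ to $x_1'$ with image in $O$.*

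*Proof.* The two surjectivity conditions say that $v\mapsto(\bar\partial_Kv,v(0),v(\infty))$ has surjective derivative at $u$. The implicit function theorem with parameters gives solutions for nearby $(K_1,x_1,x_1')$. As the parameters converge, these solutions converge to $u$ in $W^{1,4}$, and hence in $C^\infty$ by elliptic regularity [MS2, Appendix B]. Embeddedness and surjectivity are open conditions. ∎

### 2.2. Split structures

**Definition 2.3** (Split structures and chains).

1. A structure $J\in\mathcal J(F^k)$ is *split* if at each point it preserves every summand of $T_{x_1}F\oplus\dots\oplus T_{x_k}F$. Fixing all coordinates but the $i$-th then gives an almost complex submanifold, called a *fiber in direction $i$*. We identify it with $F$.
2. A *link of $J$ in direction $i$* is a link in such a fiber, for the induced structure.
3. A *chain of links* from $P$ to $Q$ is a sequence of links $u_1,\dots,u_L$ of $J$ with $u_1(0)=P$, $u_l(\infty)=u_{l+1}(0)$ and $u_L(\infty)=Q$. It is *complete* if every direction occurs.

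The restriction of a split structure to one summand may depend on all the coordinates. The extension principle applies to split structures summand by summand.

**Lemma 2.4.** *Let $u$ be a link of a split structure $J$ in direction $i$, regarded as a map to $F^k$. Its linearized operator is surjective. Evaluation at $0$ and $\infty$ maps the kernel onto*
$$\Lambda(u)=\{(v,v') : v^j=(v')^j\text{ for all } j\ne i\},$$
*where superscripts denote the components in the factors.*

*Proof.* For $j\neq i$ the component $u^j$ is constant, with value $x_j$ say. So the $j$-th component of the linearized operator is
$$\xi^j\mapsto \tfrac12\big(d\xi^j+J^j(u(z))\circ d\xi^j\circ j_{\mathbb P^1}\big). \tag{2.1}$$
Here $\xi^j$ takes values in the fixed symplectic vector space $T_{x_j}F$, and $J^j$ is the restriction of $J$ to the $j$-th summand. The bundle is symplectically trivial, so (2.1) has index $2n$.

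If $\xi^j$ lies in the kernel, then $(\xi^j)^*\omega_{x_j}$ is non-negative and vanishes only where $d\xi^j=0$. Its integral is zero, because $\omega_{x_j}$ is exact on $T_{x_j}F$. Thus the kernel consists of the constants, and (2.1) is surjective.

The $i$-th component of the linearized operator is $D_{u^i}\xi^i$ plus a term linear in the $\xi^j$ with $j\ne i$. By Definition 2.1, we may prescribe $D_{u^i}\xi^i$, $\xi^i(0)$ and $\xi^i(\infty)$ arbitrarily. Both claims follow. ∎

**Proposition 2.5.** *Let $J\in\mathcal J(F^k)$ be split, and suppose that any two points are joined by a complete chain of at most $L_0$ links. Then $J$ has an open neighborhood $\mathcal U$ such that, for $J'\in\mathcal U$, any two points are joined by a chain of at most $L_0$ embedded $J'$-holomorphic spheres. Their classes are among the $A_i$, and each $A_i$ occurs.*

*Proof.* Let $u_1,\dots,u_L$ be a complete chain from $P$ to $Q$. Consider the system consisting of the $L$ Cauchy–Riemann equations, the matching conditions and the two endpoint conditions. We claim that its linearization is surjective.

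By Lemma 2.4, it suffices to solve
$$v_1=a_0,\qquad v_{l+1}-v_l'=a_l\quad(1\le l<L),\qquad v_L'=a_L$$
with $(v_l,v_l')\in\Lambda(u_l)$, for arbitrary tangent vectors $a_0,\dots,a_L$. This system is a direct sum over the factors.

For the $j$-th factor, choose a link $u_{l_0}$ in direction $j$. Each $\Lambda(u_l)$ projects onto both of its ends. So we may solve the equations successively from the left up to $v_{l_0}^j$, and from the right down to $(v_{l_0}')^j$. The space $\Lambda(u_{l_0})$ imposes no relation between these two vectors. This proves the claim.

As in Lemma 2.2, the chain persists for all $(J',P',Q')$ near $(J,P,Q)$. Finitely many of the resulting neighborhoods of pairs $(P,Q)$ cover $F^k\times F^k$. Take for $\mathcal U$ the intersection of the corresponding neighborhoods of $J$. ∎

## 3. Spheres in blowups

In this section we turn the sphere $S$ into a link and move it by Hamiltonian diffeomorphisms. We write $B(R)\subset\mathbb C^n$ for the open ball of radius $R$, and $\Delta=\mathbb C\times\{0\}\subset\mathbb C^n$.

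### 3.1. The two kinds of curves

Let $X$ be an almost complex manifold of dimension $2n$ whose structure is standard in a chart centered at $y$. The complex blowup $\pi:\mathrm{Bl}_yX\to X$ then carries an almost complex structure for which $\pi$ is holomorphic. Let $E\cong\mathbb P^{n-1}$ be the exceptional divisor. We need only the following elementary facts; compare the correspondence between curves that is used in [VWX, Sections 5 and 6].

**Lemma 3.1.**

1. *If $x\neq y$ lies on no non-constant holomorphic sphere in $X$, then $\pi^{-1}(x)$ lies on none in $\mathrm{Bl}_yX$.*
2. *Let two embedded surfaces through $y$ agree near $y$ with complex lines in the chart. Their proper transforms are disjoint if and only if the lines are distinct and the surfaces meet only at $y$.*

*Proof.* A sphere through $\pi^{-1}(x)$ projects to a sphere through $x$. The projection is constant, and $\pi$ is injective over $x$, which gives (1). For (2), each proper transform meets $E$ exactly at the point given by its line, and $\pi$ is injective away from $E$. ∎

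The curves contracted by $\pi$ provide the sphere $S$.

**Lemma 3.2.** *A symplectic blowup at a point in dimension $2n\ge6$ contains an embedded symplectic sphere of area $2\epsilon$ satisfying (1.1). Here $\epsilon$ is the area of a line in $E$.*

*Proof.* The form restricts to a multiple of the Fubini–Study form on $E$, and the normal bundle of $E$ is $\mathcal O(-1)$; see [MS1, Section 7.1]. A line in $E$ therefore has Chern number $n-1$. Since $n-1\geq 2$, the divisor $E$ contains a smooth conic. Its Chern number is $2n-2\ge n+1$. ∎

### 3.2. The model link

**Lemma 3.3.** *There are $K^0\in\mathcal J(F)$, a $K^0$-holomorphic parametrization $u_0:\mathbb P^1\to S$, and a symplectic embedding $\psi_0:B(R_0)\to F$ such that*

1. *every holomorphic reparametrization of $u_0$ is a $K^0$-link; and*
2. *$\psi_0$ is $K^0$-holomorphic, $\psi_0(0)=u_0(0)$, and $\psi_0^{-1}(S)=\Delta\cap B(R_0)$.*

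*Proof.* The symplectic normal bundle of $S$ has complex rank $n-1$ and degree $c_1(A)-2\ge n-1$. So it is isomorphic to
$$\mathcal N=\mathcal O(a_1)\oplus\dots\oplus\mathcal O(a_{n-1}),\qquad a_i\ge1.$$
Choose a Kähler form $\omega_S$ on $\mathbb P^1$ of area $\omega(A)$ that is standard in a holomorphic coordinate near $0$. Choose a Hermitian metric on $\mathcal N$ for which a holomorphic frame near $0$ is orthonormal. On the total space of $\mathcal N$, the form
$$\mathrm{pr}^*\omega_S+\tfrac i2\partial\bar\partial|v|^2$$
is Kähler near the zero section and standard over a disk around $0$.

By the symplectic neighborhood theorem [MS1, Section 3.4], a neighborhood of the zero section is symplectomorphic to a neighborhood of $S$. Transport the complex structure and apply the extension principle. This gives $K^0$, $u_0$ and $\psi_0$ satisfying (2).

The operator $D_{u_0}$ is the Dolbeault operator of $\mathcal E=\mathcal O(2)\oplus\mathcal N$. All summands have degree at least one. Hence $H^1(\mathcal E)=0$ and $H^1(\mathcal E(-z-z'))=0$ for any points $z\ne z'$. This is (1). ∎

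### 3.3. Finitely many structures

Compactly supported Hamiltonian diffeomorphisms of a connected symplectic manifold act transitively on points, and on ordered pairs of distinct points.

**Lemma 3.4.** *There is a finite set $\mathcal K\subset\mathcal J(F)$ such that any two points of $F$ are joined by two consecutive links, each for some member of $\mathcal K$.*

*Proof.* Given $(x,x')$, choose $x''$ distinct from both. Hamiltonian images of $(K^0,u_0)$ give a link from $x$ to $x''$ and a link from $x''$ to $x'$. By Lemma 2.2, the same two structures serve for all pairs near $(x,x')$. Now use compactness of $F\times F$. ∎

**Lemma 3.5.** *There are a smooth loop $(K_t)_{t\in\mathbb R/\mathbb Z}$ in $\mathcal J(F)$ and an open neighborhood $U$ of $S$ such that*

1. *all $K_t$ agree with $K^0$ on a fixed neighborhood of $S$;*
2. *every $w\in F$ is joined to a point of $S$ by a $K_t$-link for some $t$; and*
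3. *every $w\in U$ is joined to a point of $S$ by a $K_t$-link for every $t$.*

*Proof.* By Lemmas 2.2 and 3.3, every point sufficiently near $S$ is joined to a point of $S$ by a $K^0$-link. Fix one such point $w_1\notin S$.

The complement of $S$ is connected. So for any $w\notin S$ there is a Hamiltonian diffeomorphism $g$, compactly supported in $F\setminus S$, with $g(w_1)=w$. The structure $g_*K^0$ agrees with $K^0$ near $S$. For this structure, $w$ and all nearby points are joined to $S$ by links.

By compactness, finitely many of these structures together with $K^0$ serve for all points of $F$. They agree near $S$. The extension principle gives a loop through all of them that equals $K^0$ on a neighborhood $O$ of $S$. This proves (1) and (2).

By Lemma 2.2, all points in some neighborhood $U$ of $S$ are joined to $S$ by $K^0$-links with image in $O$. These are $K_t$-links for every $t$. ∎

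## 4. Curves through a moving point

In this section we prove Theorem 1.6.

### 4.1. Families of Darboux charts

Give $F$ the Hermitian metric determined by $\omega$ and $K^0$, with distance $d$, and fix a unitary connection on $TF$. The bundle of unitary frames is compact and connected.

Apply Moser's argument with the radial primitive to the exponential maps. For small $R$ this yields symplectic embeddings
$$\psi_e:B(7R)\to F,$$
depending smoothly on the unitary frame $e$, such that $d\psi_e(0)=e$ and $\psi_{eg}=\psi_e\circ g$ for $g\in U(n)$. For a frame $e$ at $y$, set
$$B(y,\rho)=\psi_e(B(\rho)),\qquad J^{\rm std}_y=(\psi_e)_*\,i .$$
Both depend only on $y$. We use $J^{\rm std}_y$ to define the blowup $\mathrm{Bl}_yF$.

Let $e_0=d\psi_0(0)$. The map $\psi_0$ is a symplectic isometry, so it agrees with the exponential map and needs no correction. After shrinking $R$ we may therefore assume that
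$$7R<R_0,\qquad \psi_{e_0}=\psi_0|_{B(7R)},\qquad u_0(\infty)\notin\psi_0(B(7R)).$$
For a frame $e$ at $p$ and a point $y$ near $p$, let $e(y)$ be the parallel transport of $e$ along the short geodesic from $p$ to $y$.

**Lemma 4.1.**

1. *For each frame $e$ there is a Hamiltonian diffeomorphism $g_e$ with $g_e\circ\psi_{e_0}=\psi_e$ on $B(6R)$.*
2. *There is $r_0>0$ with the following property. For each frame $e$ at a point $p$ there are Hamiltonian diffeomorphisms $\kappa_{e,y}$, defined for $d(p,y)<r_0$, smooth in $y$ and supported in $B(p,3R)$, such that*
$$\kappa_{e,y}\circ\psi_e=\psi_{e(y)}\quad\text{on }B(2R).$$
*As $d(p,y)\to0$ they converge to the identity in $C^0$, uniformly in $e$.*

*Proof.* A path of frames $e_t$ gives a path of symplectic embeddings $\psi_{e_t}$. It is generated by functions $H_t$ on the images, which we normalize to vanish at the centers.

For (1), join $e_0$ to $e$ and cut off $H_t$ outside $\psi_{e_t}(\overline{B(6R)})$.

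For (2), use parallel transport along the geodesic from $p$ to $y$. Multiply $H_t$ by $\chi\circ\psi_e^{-1}$, where $\chi$ is a fixed function supported in $B(3R)$ and equal to one on $B(5R/2)$. For small $r_0$, the images of $B(2R)$ stay in the region where the cutoff equals one. By compactness of the frame bundle, the $C^1$ norms of these Hamiltonians tend to zero uniformly with $d(p,y)$. ∎

### 4.2. Separating the proper transforms

**Proposition 4.2.** *There are $r>0$ and finitely many points $y_\alpha\in F$ with the following properties. Let $V_\alpha\subset W_\alpha$ be the closed metric balls of radii $r$ and $2r$ about $y_\alpha$. The sets $V_\alpha$ cover $F$. For $y\in W_\alpha$ there are frames $e_\alpha(y)$ at $y$ and Hamiltonian diffeomorphisms $G_{\alpha,y}$, both smooth in $y$, such that*

1. *$G_{\alpha,y}\circ\psi_{e_0}=\psi_{e_\alpha(y)}$ on $B(2R)$;*
2. *the point $q_\alpha=G_{\alpha,y}(u_0(\infty))$ does not depend on $y$; and*
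3. *for $\alpha\ne\beta$ and $y\in W_\alpha\cap W_\beta$, the spheres $G_{\alpha,y}(S)$ and $G_{\beta,y}(S)$ have disjoint proper transforms in $\mathrm{Bl}_yF$.*

*Proof.* For small $r$, let $\{y_\alpha\}$ be a maximal $r$-separated set. Then the $V_\alpha$ cover $F$. Call distinct indices $\alpha,\beta$ *neighbors* if $W_\alpha\cap W_\beta\neq\emptyset$. By volume comparison, each index has at most $N$ neighbors, where $N$ does not depend on $r$.

*Step One. Separation on the exceptional divisor.* Measure the distance between complex lines by their angle. Choose $\delta>0$ such that $\mathbb P^{n-1}$ contains $N+1$ points at mutual distance at least $2\delta$. Any $N$ open balls of radius $\delta$ then miss one of these points.

We may therefore choose frames $e_\alpha$ at $y_\alpha$, one after another, so that the lines $e_\alpha(\Delta)$ of neighbors make an angle of at least $\delta$ after parallel transport. Holonomy around small triangles is close to the identity. So for small $r$ and $y\in W_\alpha\cap W_\beta$, the lines
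$$\ell_\alpha(y)=e_\alpha(y)(\Delta),\qquad \ell_\beta(y)=e_\beta(y)(\Delta)$$
in $T_yF$ make an angle of at least $\delta/2$. The number $\delta$ is independent of $r$.

*Step Two. Separation near the point.* For $y\in W_\alpha$, put
$$S_{\alpha,y}=\kappa_{e_\alpha,y}\,g_{e_\alpha}(S).$$
By Lemmas 3.3 and 4.1, the sphere $g_{e_\alpha}(S)$ meets $B(y_\alpha,6R)$ exactly in $\psi_{e_\alpha}(\Delta\cap B(6R))$. In the chart at $y$, the sphere $S_{\alpha,y}$ meets $B(y,2R)$ exactly in the line $\ell_\alpha(y)$.

Take $r$ so small that for all $y\in W_\alpha$,
$$\overline{B(y_\alpha,9R/2)}\subset B(y,5R),\qquad \overline{B(y,5R)}\subset B(y_\alpha,6R). \tag{4.1}$$
As $r\to0$, the maps $\psi_{e_\alpha(y)}^{-1}\circ\kappa_{e_\alpha,y}\circ\psi_{e_\alpha}$ tend to the identity on $B(6R)$, uniformly in all choices. Hence the part of $S_{\alpha,y}$ in $\overline{B(y,5R)}$ lies within distance $o(1)$ of $\ell_\alpha(y)$.

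A point of $\ell_\alpha(y)$ of norm at least $R$ has distance at least $R\sin(\delta/2)$ from $\ell_\beta(y)$. So for small $r$ and $y\in W_\alpha\cap W_\beta$,
$$S_{\alpha,y}\cap S_{\beta,y}\cap\big(\overline{B(y,5R)}\setminus B(y,2R)\big)=\emptyset. \tag{4.2}$$
We now fix $r$, the points $y_\alpha$ and the frames $e_\alpha$.

*Step Three. Separation far from the point.* The compact sets
$$C_\alpha=g_{e_\alpha}(S)\setminus B(y_\alpha,9R/2)$$
are finite in number, do not depend on $y$, and lie in surfaces. Choose a finite-dimensional space of Hamiltonians, supported outside $\overline{B(y_\alpha,4R)}$, whose vector fields span $TF$ along $C_\alpha$.

Since $2+2<2n$, Sard's theorem gives Hamiltonian diffeomorphisms $h_\alpha$, arbitrarily close to the identity and supported outside $\overline{B(y_\alpha,4R)}$, such that the sets $h_\alpha(C_\alpha)$ are pairwise disjoint. Define
$$G_{\alpha,y}=\kappa_{e_\alpha,y}\circ h_\alpha\circ g_{e_\alpha}.$$
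Property (1) holds because $h_\alpha$ is the identity on $B(y_\alpha,2R)$. Property (2) holds because $h_\alpha g_{e_\alpha}u_0(\infty)$ lies outside the support of $\kappa_{e_\alpha,y}$.

It remains to check (3) when the $h_\alpha$ are close enough to the identity. There are three regions.

- In $B(y,2R)$ the two spheres are distinct complex lines, by (1) and Step One.
- In the closed shell of (4.2) they remain disjoint, by compactness of the shell and of $W_\alpha\cap W_\beta$.
- Outside $B(y,5R)$, the first inclusion in (4.1) shows that $G_{\alpha,y}(S)$ is contained in $h_\alpha(C_\alpha)$, and similarly for $\beta$. These sets are disjoint.

Lemma 3.1(2) now gives (3). ∎

### 4.3. The family of almost complex structures

*Proof of Theorem 1.6.* By Proposition 4.2(3) and compactness, $S$ has an open neighborhood $O$ such that
$$G_{\alpha,y}(O)\cap G_{\beta,y}(O)\subset B(y,2R)\qquad(\alpha\ne\beta,\ y\in W_\alpha\cap W_\beta).$$
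By Proposition 4.2(1) and Lemma 3.3(2), the structure $(G_{\alpha,y})_*K^0$ equals $J^{\rm std}_y$ on $B(y,2R)$. This is independent of $\alpha$. So the formulas
$$J_y(x)=\big((G_{\alpha,y})_*K^0\big)(x),\qquad y\in\operatorname{int}W_\alpha,\quad x\in G_{\alpha,y}(O),$$
agree where they overlap. They define a smooth family on an open neighborhood of the compact set
$$\bigcup_\alpha\{(y,x):y\in V_\alpha,\ x\in G_{\alpha,y}(S)\}\subset F\times F.$$
Extend it to a smooth family $(J_y)_{y\in F}$ without change near this set.

For $y\in V_\alpha$, the map $G_{\alpha,y}\circ u_0$ is then a $J_y$-link from $y$ to $q_\alpha$. Lemma 2.2 and compactness of the finitely many sets $V_\alpha$ give a uniform $\eta$. ∎

## 5. Proof of the main theorem

### 5.1. Covering a product

*Proof of Theorem 1.7.* Take $J_y$, $q_\alpha$ and $\eta$ from Theorem 1.6. Choose an embedding $\iota:F\to T$ into a flat torus. Let $\rho$ be the retraction of a tubular neighborhood of $\iota(F)$ onto $F$.

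Choose $\sigma>0$ such that the closed $\sigma$-neighborhood of $\iota(F)$ lies in the tubular neighborhood, and
$$|s-\iota(x)|<\sigma\quad\Longrightarrow\quad d(\rho(s),x)<\eta. \tag{5.1}$$
By the extension principle there is a smooth family $(\hat J_s)_{s\in T}$ in $\mathcal J(F)$ with $\hat J_s=J_{\rho(s)}$ on that closed neighborhood.

For all large $m$ there are points $c_1,\dots,c_m\in T$ whose open $\sigma$-balls cover $T$. For $x=(x_1,\dots,x_m)\in F^m$, set
$$s_j(x)=c_j-\sum_{l\ne j}\iota(x_l),\qquad I(x)=\bigoplus_{j=1}^m\hat J_{s_j(x)}(x_j).$$
The structure $I$ is smooth, split and compatible with the product form. Since $s_j$ does not involve $x_j$, the fiber through $x$ in direction $j$ carries the structure $\hat J_{s_j(x)}$.

Next choose a smooth function $F\to\mathbb R$ that is non-constant on the $\eta$-ball about each $q_\alpha$. A large multiple of it, reduced modulo $\mathbb Z$, is a map $f:F\to\mathbb R/\mathbb Z$ that is surjective on each of these balls. Put
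$$\phi(x)=\sum_{j=1}^m f(x_j).$$

Given $x\in F^m$, choose $j$ such that $\sum_l\iota(x_l)$ lies within $\sigma$ of $c_j$. Then
$$|s_j(x)-\iota(x_j)|=\Big|c_j-\sum_l\iota(x_l)\Big|<\sigma.$$
So the fiber through $x$ in direction $j$ carries $J_y$ with $y=\rho(s_j(x))$, and $d(x_j,y)<\eta$ by (5.1). By Theorem 1.6, links in this fiber join $x_j$ to every point of the $\eta$-ball about some $q_\alpha$. As the endpoint ranges over this ball, $\phi$ takes every value. ∎

### 5.2. Connecting two points

*Proof of Theorem 1.8.* Write $F^k=F^{k-1}\times F$, with points $(x,w)$. Take $I$ and $\phi$ from Theorem 1.7 with $m=k-1$. Take $\mathcal K$ from Lemma 3.4, and $K_t$ and $U$ from Lemma 3.5.

Choose distinct points $w_K\in S$, one for each $K\in\mathcal K$. The extension principle gives a smooth family $(I_w)_{w\in F}$ of split structures on $F^{k-1}$ with
$$I_w=I\quad(w\notin U),\qquad I_{w_K}=K\oplus\dots\oplus K\quad(K\in\mathcal K).$$
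Define a split structure on $F^k$ by
$$J(x,w)=I_w(x)\oplus K_{\phi(x)}(w).$$

*Step One. Every point is joined to $F^{k-1}\times S$ by at most two links, one of which has direction $k$.* If $w\in U$, this is Lemma 3.5(3).

If $w\notin U$, use Lemma 3.5(2) to choose $t$ such that a $K_t$-link joins $w$ to $S$. Since $I_w=I$, Theorem 1.7 gives a link from $(x,w)$ to a point $(x',w)$ with $\phi(x')=t$. The fiber through $(x',w)$ in direction $k$ carries $K_t$, and so contains the second link.

*Step Two. Any two points $(x,w)$ and $(x',w')$ of $F^{k-1}\times S$ are joined by at most $4k-3$ links, among which all directions $j<k$ occur.* By Lemmas 3.3(1) and 3.5(1), whatever the value of the first $k-1$ coordinates, one link moves the last coordinate between any two distinct points of $S$. When the last coordinate is $w_K$, every fiber in a direction $j<k$ carries the structure $K$.

For each $j<k$ in turn, move $x_j$ to $x_j'$ along the two links of Lemma 3.4. Before each of these links, move the last coordinate to the required point $w_K$, unless it is already there. At the end move it to $w'$, if necessary. This uses at most $4(k-1)+1$ links.

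Apply Step One to each of two given points, and join the results by Step Two. We obtain a complete chain of at most $4k+1$ links. Proposition 2.5 now gives the open set $\mathcal U$. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.8 to $F=\tilde X$ and the conic of Lemma 3.2. ∎

### 5.3. The criterion for powers

We use the following case of Gromov's $h$-principle [EM, Theorem 12.1.1]. Let $v:V\to W$ be a smooth embedding of a compact symplectic manifold into a symplectic manifold with $\dim V\le\dim W-4$. Suppose that $v^*[\omega_W]=[\omega_V]$, and that $dv$ is homotopic through injective bundle maps over $v$ to a symplectic bundle map. Then $v$ is isotopic to a symplectic embedding.

*Proof of Theorem 1.4.* A rationally connected structure is uniruled, so (2) implies (1).

Assume (1), and let $M=Y^k$. For a residual set of $J\in\mathcal J(M)$, the simple $J$-holomorphic spheres of each class $C$ with one marked point form a manifold of dimension $\dim M+2c_1(C)-4$; see [MS2, Chapter 3]. Choose such a $J$ that is uniruled.

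Every non-constant sphere covers a simple one. So the countably many evaluation maps together cover $M$. By Sard's theorem, some class $C$ represented by a simple sphere has $c_1(C)\ge2$, and it has positive area. The sum of its $k$ projections to $H_2(Y)$ is a spherical class with the same area and Chern number. This proves (3).

Assume (3), and put $F=Y^3$, of dimension $2n\ge6$. A multiple of the given class, placed in the first factor, has positive area and satisfies (1.1). By general position it is represented by an embedding $v:S^2\to F$. Give $S^2$ an area form with the same total area.

The space of symplectic linear maps $\mathbb R^2\to\mathbb R^{2n}$ is homotopy equivalent to $S^{2n-1}$. So a symplectic bundle map over $v$ exists. The space of injective linear maps $\mathbb R^2\to\mathbb R^{2n}$ is $(2n-3)$-connected. So this bundle map is homotopic to $dv$ through injective ones. The $h$-principle gives an embedded symplectic sphere satisfying (1.1), and Theorem 1.8 gives (2). ∎

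### 5.4. The examples of quintic and abelian threefolds

*Proof of Corollary 1.2.* Let $X\subset\mathbb P^4$ be a smooth quintic threefold. It is simply connected and has trivial canonical bundle. Hence it is not uniruled, and a very general point $x\in X$ lies on no rational curve [Ko1, Section IV.1].

Let $\pi:F\to X$ be the complex blowup at a point different from $x$, with any Kähler form. A conic in the exceptional divisor is a symplectic sphere with Chern number $4=n+1$. Let $M=F^k$ with $k$ large. This manifold is projective and simply connected, and Theorem 1.8 gives (1).

By Lemma 3.1(1), the point $\tilde x=\pi^{-1}(x)$ lies on no rational curve in $F$. Projecting to the factors shows that $P=(\tilde x,\dots,\tilde x)$ lies on no rational curve in $M$. This is (2).

In particular, for the integrable structure there is no genus zero stable map of non-zero degree through $P$. An invariant with a point constraint may be computed using this structure and this point. Its moduli space is then empty, which gives (3). ∎

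**Remark 5.1.** The same proof applies to any non-uniruled projective manifold of complex dimension at least three. Let $X$ be an abelian threefold. Then $X^k$ has no non-constant holomorphic spheres for any almost complex structure tamed by its symplectic form. The manifold $\tilde X^k$ is obtained from $X^k$ by $k$ blowups along smooth centers, and has rationally connected structures.

So the existence of a uniruled structure is not a birational invariant. By contrast, Hu, Li and Ruan [HLR] showed that uniruledness in the Gromov–Witten sense is one.

Moreover, $\tilde X^k$ has infinite fundamental group. Campana [Ca] excludes this for rationally connected Kähler structures, and Pieloch [Pi] excludes it when a two-point invariant is non-zero. By replacing one sphere in each direction with a branched cover, all our chains can be put in the single class $(4k+1)(A_1+\dots+A_k)$. Thus connected nodal curves of a fixed class through all pairs of points do not force a finite fundamental group; compare the discussion of Question 11 in [Zi].

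**Remark 5.2.** For small blowups, the covering spheres of Theorem 1.1 contribute nothing to invariants with a point constraint, even if $X$ is uniruled. The reason is the area that a curve must spend at a point, which is also what makes the bulk deformation in [VWX] converge.

Suppose that $\tilde X$ contains a closed Darboux ball of capacity $c>2\epsilon$. Then so does $\tilde X^k$. Choose $J$ standard on that ball. By monotonicity, every non-constant $J$-holomorphic curve through its center has area at least $c$. So no curve of class $A_i$ passes through the center, and all invariants of class $A_i$ with a point constraint vanish.
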